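\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mes}{mes}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde{\Omega}}

\begin{document}
\title[Harmonic Functions on Distributive Lattices]
{Harmonic Functions on Distributive Lattices and Generalized Thoma Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Harmonic functions on branching graphs, Martin boundary, central measures, distributive lattices, multiple partitions, correlation inequalities}

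\begin{abstract}
We prove an analogue of the Thoma theorem for the lattice of finite ideals of an arbitrary partially ordered set, assuming only that this lattice is a branching graph with finite levels. Every point of the Martin boundary is extreme, so harmonic functions correspond bijectively to probability measures on the Martin boundary. A harmonic function is extreme if and only if it is log-supermodular. An ergodic central measure is determined by the frequencies with which it visits subsets of the poset, although the frequencies of ideals do not suffice in general. This answers a question of Vershik for general posets. Finally, the boundary is always isometric to a convex set of probability densities whose cone is closed under maxima and minima. For the Young graph this set is the Thoma simplex, and for a poset of finite width it is a polytope.

The representation theorem holds for a larger class of branching graphs, which contains the graphs of multiple partitions with an arbitrary Jack parameter. The proofs use correlation inequalities in place of exact formulae for dimensions.
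\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the boundary problem for branching graphs, that is, the description of their nonnegative harmonic functions. Two classical theorems solve problems of this kind. One is Thoma's classification \cite{Thoma} of the characters of the infinite symmetric group, which concerns the Young graph, see Vershik and Kerov \cite{VK}. The other is Kingman's theorem \cite{Kingman} on partition structures. Kerov, Okounkov, and Olshanski \cite{KOO} included both in a family depending on the Jack parameter. Hora and Hirai \cite{HH} treated the graphs of wreath products, and Strahov \cite{Strahov} obtained a common generalization of these results for graphs of multiple partitions.

The answers in all these cases have three features in common.
\begin{enumerate}
\item[(I)] Every limit of the Martin kernel is an extreme harmonic function.
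\item[(II)] An extreme harmonic function is determined by asymptotic frequencies.
\item[(III)] The admissible frequencies form a convex set, defined by a normalization and by inequalities such as $\alpha_1\geq\alpha_2\geq\ldots\geq 0$.
\end{enumerate}
In the works just cited these features are the outcome of computations with symmetric functions or characters. They are not properties of branching graphs in general. For instance, (I) fails for graphs related to random walks on trees, see Vershik and Malyutin \cite{VM}. Where it holds, it has been established one graph at a time: see Tarrago \cite{Tarrago} for zigzag diagrams, Bochkov and Evtushevsky \cite{BE} for the Young--Fibonacci graph, and Zhang \cite{Zhang} for rooted trees.

Vershik \cite{V13,V14} proposed to distinguish the graphs with a tame boundary from the rest, and pointed to distributive lattices, first of all the multidimensional Young graphs, as conjecturally tame. Such a graph consists of the finite ideals of a poset $P$, and its paths are the monotone numberings of $P$. The Young graph corresponds to $P=\N^2$, and multiple partitions correspond to several disjoint copies of $\N^2$. Problem 1 in Ref.~\cite{V21} asks, for a general poset, whether an ergodic central measure can be recovered from its frequencies. The same measures were studied by Brightwell and Luczak \cite{BL} under the name of order-invariant measures. The difficulty is that for a general poset there is no hook formula and no algebra of symmetric functions.

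We prove that (I), (II), and (III), suitably formulated, hold for \textit{every} distributive lattice with finite levels. Theorem \ref{ThmRep} gives (I), together with the integral representation of harmonic functions. It applies to all branching graphs with a certain monotonicity property, including those of Ref.~\cite{Strahov}. Theorem \ref{ThmCrit} characterizes the extreme harmonic functions by the inequality
$$
\varphi(\lambda\cup\mu)\varphi(\lambda\cap\mu)\geq\varphi(\lambda)\varphi(\mu).
$$
Theorem \ref{ThmFreq} gives (II): two distinct ergodic central measures always differ in the frequency of some subset of $P$. Vershik's question is posed for the frequencies of ideals, and Example \ref{ExCone} shows that for general posets other subsets must be allowed. Theorem \ref{ThmConvex} gives (III): the boundary is a convex set of probability densities, and the cone over it is closed under maxima and minima.

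These are structure theorems. They do not compute the convex set for a particular poset, and they give no formula for the extreme functions. We also prove a stronger form of tameness, the compactness in Vershik's intrinsic metric, but only under a growth condition on $P$ (Theorem \ref{ThmStandard}).

The proofs rest on one observation. After Poissonization, the size of a random ideal has variance equal to its mean. At a point of the Martin boundary all increasing functions of the ideal are positively correlated, so this single variance controls every other one. The earlier ideas which enter the proofs are listed in Section \ref{SecMethods}.

Sections \ref{SecMonotone} and \ref{SecLattice} contain the definitions, the statements, and a comparison with known results. The proofs occupy Sections \ref{SecProofRep}--\ref{SecProofStandard}.

\section{Monotone branching graphs. Representation of harmonic functions}\label{SecMonotone}
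\subsection{Harmonic functions and the Martin boundary}
A \textit{branching graph} is a graded graph $\Gamma=\Gamma_0\sqcup\Gamma_1\sqcup\ldots$ with finite nonempty levels and $\Gamma_0=\{\emptyset\}$. Its edges $\mu\nearrow\lambda$ join consecutive levels and carry multiplicities $\chi(\mu,\lambda)>0$, and every vertex other than $\emptyset$ has an incoming edge. We write $|\lambda|=n$ for $\lambda\in\Gamma_n$, and $\mu\leq\lambda$ if there is a path from $\mu$ to $\lambda$. The word \textit{increasing} refers to this order, and is always understood in the weak sense.

Let $\dim(\mu,\lambda)$ be the sum, over all paths from $\mu$ to $\lambda$, of the products of the multiplicities, and set $\dim\lambda=\dim(\emptyset,\lambda)$. A function $\varphi:\Gamma\to\R_{\geq0}$ is \textit{harmonic} if
$$
\varphi(\emptyset)=1,\qquad \varphi(\mu)=\sum_{\lambda:\,\mu\nearrow\lambda}\chi(\mu,\lambda)\varphi(\lambda).
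$$
It defines probability measures $M_n(\lambda)=\dim\lambda\cdot\varphi(\lambda)$ on the levels $\Gamma_n$. In terms of the \textit{Martin kernel} $K(\mu,\lambda)=\dim(\mu,\lambda)/\dim\lambda$ we have
\begin{equation}\label{Coherence}
\varphi(\mu)=\sum_{\lambda\in\Gamma_n}K(\mu,\lambda)M_n(\lambda),\qquad n\geq|\mu|.
\end{equation}

The \textit{Martin boundary} $\Omega$ is the set of pointwise limits of sequences $K(\cdot,\lambda_j)$ with $|\lambda_j|\to\infty$. We write $\varphi_\omega$ for a point $\omega\in\Omega$ regarded as a function on $\Gamma$, and $M_n^\omega$ for the corresponding measures. Each $\varphi_\omega$ is harmonic. The set $\Omega$ is closed in the compact space $\prod_\mu[0,1/\dim\mu]$, and each of its neighborhoods contains $K(\cdot,\lambda)$ for all but finitely many $\lambda$.

\subsection{Thinning and the representation theorem}
Consider the continuous time Markov chain which jumps from $\lambda$ down to $\mu$, where $\mu\nearrow\lambda$, at the rate
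\begin{equation}\label{Rates}
\rho(\lambda,\mu)=|\lambda|\,\frac{\chi(\mu,\lambda)\dim\mu}{\dim\lambda}.
\end{equation}
The total rate at $\lambda$ is $|\lambda|$. Hence the level performs a linear death process, and the transition probabilities over time $\log(1/q)$, $0<q\leq1$, are
\begin{equation}\label{Thinning}
T_q(\lambda,\mu)=\binom{|\lambda|}{|\mu|}q^{|\mu|}(1-q)^{|\lambda|-|\mu|}\dim\mu\cdot K(\mu,\lambda).
\end{equation}
We call $T_q$ the \textit{thinning} operator. It acts on functions by $T_qf(\lambda)=\sum_\mu T_q(\lambda,\mu)f(\mu)$.

\begin{defn}
A branching graph is \textit{monotone} if every $T_q$ maps increasing functions to increasing functions.
\end{defn}

\begin{thm}\label{ThmRep}
Let $\Gamma$ be a monotone branching graph. The formula
\begin{equation}\label{Representation}
\varphi(\mu)=\int_\Omega\varphi_\omega(\mu)\,\mathbf{P}(d\omega),\qquad\mu\in\Gamma,
\end{equation}
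defines a bijection between harmonic functions $\varphi$ on $\Gamma$ and Borel probability measures $\mathbf{P}$ on the Martin boundary $\Omega$. In particular, the extreme harmonic functions are exactly the functions $\varphi_\omega$, and they form a compact set.
\end{thm}

In other words, the harmonic functions form a Bauer simplex.

\subsection{Two families of monotone graphs}
Throughout the paper $P$ is a countably infinite poset in which every element has finitely many predecessors, and which has finitely many ideals (down-sets) of each finite size. Let $J(P)$ be the lattice of finite ideals of $P$. It is a branching graph in which $\mu\nearrow\lambda$ means that $\lambda$ is obtained from $\mu$ by adding one element, and all multiplicities are equal to one. By Birkhoff's theorem, every infinite graded distributive lattice with a least element and finite levels has this form.

Let $G$ be a finite group whose irreducible representations have dimensions $d_1,\ldots,d_k$, and let $\theta\geq0$. The vertices of the graph $\Gamma_\theta(G)$ of Ref.~\cite{Strahov} are $k$-tuples of Young diagrams. An edge adds a box to one of them, say the $l$th, and its multiplicity is $d_l$ times the Jack multiplicity $\chi_\theta$, see equation (\ref{JackMult}) below.

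\begin{prop}\label{PropExamples}
All the graphs $J(P)$ and $\Gamma_\theta(G)$ are monotone.
\end{prop}

Theorem \ref{ThmRep} is proved in Section \ref{SecProofRep}, and Proposition \ref{PropExamples} in Section \ref{SecProofCrit}.

\section{The boundary of a distributive lattice}\label{SecLattice}
In this Section $\Gamma=J(P)$. A harmonic function $\varphi$ defines a random infinite path $\emptyset=\lambda_0\nearrow\lambda_1\nearrow\ldots$, for which each initial segment ending at $\mu$ has probability $\varphi(\mu)$. The law of this path is called a \textit{central measure}, and it is called \textit{ergodic} if $\varphi$ is extreme. By Theorem \ref{ThmRep} and Proposition \ref{PropExamples}, the ergodic central measures are parameterized by $\Omega$.

\subsection{A criterion of extremality}
\begin{thm}\label{ThmCrit}
A harmonic function $\varphi$ on $J(P)$ is extreme if and only if
\begin{equation}\label{LogSuper}
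\varphi(\lambda\cup\mu)\,\varphi(\lambda\cap\mu)\geq\varphi(\lambda)\,\varphi(\mu)\qquad\text{for all }\lambda,\mu\in J(P).
\end{equation}
\end{thm}

\subsection{Frequencies}
For $\omega\in\Omega$ let $(\lambda_n)$ be the corresponding random path, and set
$$
F_n^\omega(A)=\frac1n\,\E\,|\lambda_n\cap A|,\qquad A\subseteq P.
$$
Thus $F_n^\omega$ is a probability measure on $P$, the mean frequency of the first $n$ steps.

\begin{thm}\label{ThmFreq}
Let $\omega,\omega'\in\Omega$.

\textup{(a)} For each $A\subseteq P$ we have $\frac1n|\lambda_n\cap A|-F_n^\omega(A)\to0$ almost surely.

\textup{(b)} The limit
\begin{equation}\label{DistDef}
\dist(\omega,\omega')=\lim_{n\to\infty}\sum_{x\in P}\left|F_n^\omega(x)-F_n^{\omega'}(x)\right|
\end{equation}
exists and is a metric on $\Omega$. Convergence in this metric implies pointwise convergence of harmonic functions.

\textup{(c)} There is a set $A\subseteq P$ such that
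$$
\limsup_{n\to\infty}\left(F_n^\omega(A)-F_n^{\omega'}(A)\right)=\tfrac12\dist(\omega,\omega').
$$
In particular, if $F_n^\omega(A)-F_n^{\omega'}(A)\to0$ for each $A\subseteq P$, then $\omega=\omega'$.
\end{thm}

The sequence $F_n^\omega(A)$ itself need not converge, as one sees already when $P$ is a chain. The next example shows that the sets $A$ cannot be restricted to ideals.

\begin{example}\label{ExCone}
Let $P$ consist of two chains $a_1<a_2<\ldots$ and $b_1<b_2<\ldots$ with the additional relations $a_i<b_{2i}$ and $b_i<a_{2i}$. The only infinite ideal is $P$, so all central measures give the same frequencies to ideals. The finite ideals are the pairs $(i,j)$ with $i\geq\lfloor j/2\rfloor$ and $j\geq\lfloor i/2\rfloor$. For $1/3<p<2/3$, the walk with steps $(1,0)$ and $(0,1)$, taken with probabilities $p$ and $1-p$, stays in this region forever with positive probability. Conditioning on this event gives a central measure under which the first chain has frequency $p$ almost surely. Some ergodic component has the same property. Hence there is a continuum of ergodic central measures.
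\end{example}

\subsection{The generalized Thoma set of a poset}
\begin{thm}\label{ThmConvex}
There exist a measure space $X$, a closed convex cone $\mathcal{C}\subset L^1(X)$ of nonnegative functions which is stable under pointwise maxima and minima, and a bijection
$$
\Omega\longrightarrow\Big\{f\in\mathcal{C}:\ \int_Xf=1\Big\},\qquad\omega\mapsto f_\omega,
$$
such that $\dist(\omega,\omega')=\|f_\omega-f_{\omega'}\|_{L^1}$. In particular, $\Omega$ is path connected, and $J(P)$ has either one ergodic central measure or a continuum of them.
\end{thm}

This convex structure lives on the set of extreme points, and is unrelated to taking mixtures of harmonic functions. It is canonical, since formula (\ref{SumFormula}) below expresses it through a natural partial order. The metric topology may be strictly finer than the topology of pointwise convergence, as happens for the Young graph.

\begin{cor}\label{CorWidth}
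Let $P$ be a union of $k$ chains. Then there exist $r\leq k$, a set $I$ of pairs $(i,j)$, and numbers $c_{ij}>0$ such that $\Omega$ is isometric to the polytope
$$
\left\{p\in\R_{\geq0}^r:\ p_1+\ldots+p_r=1,\quad p_i\leq c_{ij}\,p_j\ \text{ for }(i,j)\in I\right\}
$$
with the $\ell^1$ metric. In this case the two topologies on $\Omega$ coincide.
\end{cor}

\subsection{The intrinsic metric}
Fix $m\geq1$ and a metric $r_m$ on $\Gamma_m$. For $n>m$ and $\lambda,\lambda'\in\Gamma_n$, let $r_n(\lambda,\lambda')$ be the minimum of $\E\,r_{n-1}(\mu,\mu')$ over all couplings $(\mu,\mu')$ of the distributions $\frac1n\rho(\lambda,\cdot)$ and $\frac1n\rho(\lambda',\cdot)$. The pseudometrics $r_n$ form the \textit{intrinsic metric} of Vershik \cite{V14}, whose notion of a standard graph is based on their uniform compactness. Denote by $P_n$ the union of all ideals of size $n$, and by $w_n$ the size of the largest antichain in the finite set $P_n$.

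\begin{thm}\label{ThmStandard}
Assume that $\liminf w_n/n=0$. Then for each $\varepsilon>0$ the spaces $(\Gamma_n,r_n)$ have $\varepsilon$-nets whose cardinalities are bounded in $n$.
\end{thm}

The assumption holds for $P=\N^d$ with any $d$. Indeed, here $P_n=\{x:x_1\cdots x_d\leq n\}$, and deleting the largest coordinate of $x\in P_n$ leaves a product of at most $n^{1-1/d}$. So $P_n$ is covered by $O(n^{1-1/d}\log^dn)$ lines parallel to the axes. We do not know whether the assumption can be dropped.

\subsection{Remarks on the theorems and related works}
\subsubsection{Two disjoint chains}
Here $J(P)$ is the Pascal graph, and by de Finetti's theorem $\varphi(i,j)=\E\,p^i(1-p)^j$ for a random $p\in[0,1]$. Inequality (\ref{LogSuper}) for $\lambda=(1,0)$ and $\mu=(0,1)$ reads $\Var p\leq0$.

\subsubsection{The Young graph}
For $P=\N^2$ the extreme harmonic functions are specializations of Schur functions, and the necessity of (\ref{LogSuper}) follows from the cell transfer inequality of Lam and Pylyavskyy \cite{LP}. By Ref.~\cite{VK}, the limit of the Martin kernel is determined by the limits $\alpha_i$, $\beta_i$ of the normalized row and column lengths. Let $\gamma$ be the remaining mass. Condition (ii) of Lemma \ref{LemOrder} shows that the order of Section \ref{SecOrder} is the coordinatewise order on the triples $(\alpha,\beta,\gamma)$. Consequently
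$$
\dist(\omega,\omega')=\sum_i|\alpha_i-\alpha_i'|+\sum_i|\beta_i-\beta_i'|+|\gamma-\gamma'|,
$$
and the convex set of Theorem \ref{ThmConvex} is the Thoma simplex.

\subsubsection{Multiple partitions}
For $\Gamma_\theta(G)$, Theorem \ref{ThmRep} gives the existence and uniqueness of the integral representation of Ref.~\cite{Strahov}, while the explicit form of the kernel requires the asymptotic analysis carried out there. For $\theta=1$ the factors $d_l$ can be absorbed into $\varphi$, and the graph becomes $J(P)$ with $P$ a disjoint union of $k$ copies of $\N^2$. The convex set of Theorem \ref{ThmConvex} is then the generalized Thoma set of Refs.~\cite{HH,Strahov}.

\subsubsection{Other posets}
For $P=\N^d$, Vershik \cite{V21,V22} obtained uniqueness results for one-dimensional central measures with given frequencies. If each element of $P$ is incomparable with a bounded number of others, then the central measure is unique, see Brightwell \cite{Br} and Brightwell and Luczak \cite{BL}. Theorem \ref{ThmFreq}(b) gives uniqueness under the much weaker condition
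$$
\liminf_{n\to\infty}\frac1n\max_{\lambda,\mu\in\Gamma_n}|\lambda\triangle\mu|=0.
$$

\subsubsection{Sources of the methods}\label{SecMethods}
For the Young graph, the thinning operators are the links of the Young bouquet of Borodin and Olshanski \cite{BO}. Bufetov and Gorin \cite{BG} derived the Thoma theorem from stochastic monotonicity with respect to a different order, the dominance order. Lemma \ref{LemAssoc} is a case of a theorem of Harris \cite{Harris}. Bounding a covariance by writing an increasing function as a sum of two increasing ones goes back to Newman \cite{Newman}, and a related device is applied to order polytopes by Aires \cite{Aires}. Lemma \ref{LemFishburn} is the generalized Fishburn inequality, see Refs.~\cite{Fishburn,LP,CP}, and Lemma \ref{LemCoupling} is a form of Holley's theorem \cite{Holley}. We include their short proofs. Conditioning on a sparse random set, as in Section \ref{SecProofFreq}, is in the spirit of Montanari \cite{Montanari}. The homogeneous measures of Section \ref{SecProofConvex} are the exponent measures of extreme value theory \cite{dHR}.

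\section{Proof of Theorem \ref{ThmRep}}\label{SecProofRep}
In this Section $\Gamma$ is any monotone branching graph.

\subsection{Poissonization}
For a harmonic function $\varphi$ and $c\geq0$ define a probability measure on $\Gamma$ by
$$
\Pi_{c,\varphi}(\mu)=e^{-c}\,\frac{c^{|\mu|}}{|\mu|!}\,\dim\mu\cdot\varphi(\mu).
$$
Under this measure $|\mu|$ has the Poisson distribution with mean $c$. Equations (\ref{Coherence}) and (\ref{Thinning}) give
\begin{equation}\label{ThinPoisson}
\Pi_{c,\varphi}T_q=\Pi_{qc,\varphi}.
\end{equation}

Let $\tO=\{c\omega:c\geq0,\ \omega\in\Omega\}$ be the cone over $\Omega$, in which all points $0\omega$ are identified. For $\xi=c\omega$ set $|\xi|=c$ and $\Pi_\xi=\Pi_{c,\varphi_\omega}$. The measure $\Pi_\xi$ determines $\xi$. We equip $\tO$ with the topology of pointwise convergence of these measures, which is the same as convergence in total variation. The function $|\xi|$ and multiplication by scalars are continuous, and the sets $\{|\xi|\leq R\}$ are compact and metrizable.

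Given $\lambda_j\in\Gamma$ and $t_j\to\infty$, we write $\lambda_j/t_j\to\xi$ if $T_{1/t_j}(\lambda_j,\cdot)\to\Pi_\xi$. By (\ref{Thinning}), for $\xi=c\omega$ this means that $|\lambda_j|/t_j\to c$ and, if $c>0$, that $K(\cdot,\lambda_j)\to\varphi_\omega$. Three facts follow. Every $\xi\in\tO$ is such a limit. Every sequence with bounded $|\lambda_j|/t_j$ has a convergent subsequence. If $\lambda_j/t_j\to\xi$, then $T_{t/t_j}(\lambda_j,\cdot)\to\Pi_{t\xi}$ for all $t>0$.

\subsection{Positive correlations and concentration}
A probability measure on $\Gamma$ is \textit{associated} if $\Cov(f,g)\geq0$ for all bounded increasing functions $f,g$. By truncation, the inequality then holds for all square integrable increasing functions.

\begin{lem}\label{LemAssoc}
The measures $\Pi_\xi$, $\xi\in\tO$, are associated.
\end{lem}
\begin{proof}
Association is preserved under limits, so it is enough to consider the measures $T_q(\lambda,\cdot)$. Set $S_s=T_{e^{-s}}$. Let $f,g$ be increasing, and let $0\leq s\leq a$. The functions $f_s=S_{a-s}f$ and $g_s=S_{a-s}g$ are increasing because $\Gamma$ is monotone. We have $\frac{d}{ds}S_s(f_sg_s)=S_sh_s$, where
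$$
h_s(\lambda)=\sum_{\mu:\,\mu\nearrow\lambda}\rho(\lambda,\mu)\big(f_s(\lambda)-f_s(\mu)\big)\big(g_s(\lambda)-g_s(\mu)\big)\geq0.
$$
Comparing $s=a$ with $s=0$ gives $S_a(fg)\geq S_af\cdot S_ag$.
\end{proof}

Let $\mathcal{L}$ be the class of functions $f$ such that both $f(\lambda)$ and $|\lambda|-f(\lambda)$ are increasing. It contains all increasing functions with values in $[0,1]$. Since $T_q$ maps the function $|\lambda|$ to $q|\lambda|$, monotonicity of $\Gamma$ implies
\begin{equation}\label{Contraction}
f\in\mathcal{L}\quad\Longrightarrow\quad q^{-1}T_qf\in\mathcal{L}.
\end{equation}

\begin{lem}\label{LemConc}
Suppose that $\Pi_{c,\varphi}$ is associated, and let $f\in\mathcal{L}$. With respect to this measure,
$$
\Var f\leq c,\qquad\E\,e^{z(f-\E f)}\leq e^{c(e^z-1-z)}\quad\text{for all }z\in\R.
$$
\end{lem}
\begin{proof}
Set $g(\lambda)=|\lambda|-f(\lambda)$. Then $c=\Var f+\Var g+2\Cov(f,g)\geq\Var f$. The functions $e^{zf}$ and $e^{zg}$ are both increasing or both decreasing, so
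$$
e^{c(e^z-1-z)}=\E\,e^{z(|\lambda|-c)}\geq\E\,e^{z(f-\E f)}\cdot\E\,e^{z(g-\E g)}.
$$
The last factor is at least $1$ by Jensen's inequality.
\end{proof}

\begin{lem}\label{LemLLN}
Let $t\geq1$, suppose that $\Pi_{tc,\varphi}$ is associated, and let $\lambda$ have this distribution. Then for each $\mu\in\Gamma$
\begin{equation}\label{L2Bound}
\E\left(T_{1/t}(\lambda,\mu)-\Pi_{c,\varphi}(\mu)\right)^2\leq\frac{4c}{t}.
\end{equation}
Consequently, if $\xi\in\tO$, $\sum_j1/t_j<\infty$, and the random vertices $\lambda_j$ have distributions $\Pi_{t_j\xi}$, then $\lambda_j/t_j\to\xi$ almost surely, whatever their joint distribution is.
\end{lem}
\begin{proof}
By (\ref{ThinPoisson}), the left-hand side of (\ref{L2Bound}) is the variance of $T_{1/t}\one_{\{\mu\}}$. The function $\one_{\{\mu\}}$ is the difference of the indicators of $\{\nu\geq\mu\}$ and $\{\nu>\mu\}$, and both belong to $\mathcal{L}$. For $f\in\mathcal{L}$, Lemma \ref{LemConc} and (\ref{Contraction}) give $\Var T_{1/t}f\leq t^{-2}\cdot tc$. This proves (\ref{L2Bound}). The second statement follows from Lemma \ref{LemAssoc} by summing (\ref{L2Bound}) over $j$.
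\end{proof}

\subsection{The integral representation}\label{SubsecUnique}
The right-hand side of (\ref{Representation}) is harmonic for every $\mathbf{P}$. Conversely, let $\varphi$ be harmonic. The images of the measures $M_n$ under the map $\lambda\mapsto K(\cdot,\lambda)$ have a weak limit point $\mathbf{P}$. It is supported by $\Omega$, and (\ref{Coherence}) turns into (\ref{Representation}).

Now let $\mathbf{P}$ be any measure which satisfies (\ref{Representation}). Then $\Pi_{t,\varphi}=\int\Pi_{t\omega}\,\mathbf{P}(d\omega)$. Let $\lambda$ have distribution $\Pi_{t,\varphi}$. By Lemmas \ref{LemAssoc} and \ref{LemLLN}, as $t\to\infty$ the law of the random element $T_{1/t}(\lambda,\cdot)$ of $[0,1]^\Gamma$ converges weakly to the image of $\mathbf{P}$ under $\omega\mapsto\Pi_\omega$. This map is a continuous injection of a compact space. Hence $\varphi$ determines $\mathbf{P}$. The bijection so obtained is affine, so extreme functions correspond to point masses. \qed

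\section{Proof of Proposition \ref{PropExamples} and Theorem \ref{ThmCrit}}\label{SecProofCrit}
\subsection{An inequality for dimensions}
We use the four functions theorem of Ahlswede and Daykin \cite{AD}. It states that if nonnegative functions on a finite distributive lattice satisfy $f_1(a)f_2(b)\leq f_3(a\vee b)f_4(a\wedge b)$ for all $a,b$, then
$$
f_1(A)f_2(B)\leq f_3(A\vee B)f_4(A\wedge B)
$$
for all subsets $A,B$. Here $f(A)=\sum_{a\in A}f(a)$, $A\vee B=\{a\vee b:a\in A,\,b\in B\}$, and $A\wedge B$ is defined similarly. A consequence is the FKG inequality \cite{FKG}: a probability measure satisfying (\ref{LogSuper}) is associated. Both statements extend to $J(P)$, since it is an increasing union of finite sublattices.

For $\mu,\lambda\in J(P)$ set $V(\lambda/\mu)=\dim(\mu,\lambda)/|\lambda\setminus\mu|!$ if $\mu\subseteq\lambda$, and $V(\lambda/\mu)=0$ otherwise. Write $V(\lambda)=V(\lambda/\emptyset)$. Then
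\begin{equation}\label{ViaV}
\rho(\lambda,\mu)=\frac{V(\mu)}{V(\lambda)},\qquad
T_q(\lambda,\mu)=q^{|\mu|}(1-q)^{|\lambda|-|\mu|}\,\frac{V(\mu)V(\lambda/\mu)}{V(\lambda)}.
\end{equation}

\begin{lem}\label{LemFishburn}
For all $\lambda,\lambda',\mu,\mu'\in J(P)$,
$$
V(\lambda/\mu)\,V(\lambda'/\mu')\leq V\big((\lambda\cup\lambda')/(\mu\cup\mu')\big)\,V\big((\lambda\cap\lambda')/(\mu\cap\mu')\big).
$$
\end{lem}
\begin{proof}
We may assume that $\mu\subseteq\lambda$ and $\mu'\subseteq\lambda'$. Sequences of ideals $\mu=\nu_0\subseteq\nu_1\subseteq\ldots\subseteq\nu_N=\lambda$ correspond to order preserving maps $\lambda\setminus\mu\to\{1,\ldots,N\}$, so their number is $N^{|\lambda|-|\mu|}(V(\lambda/\mu)+o(1))$. Let $A$ be the set of these sequences, and let $B$ be the analogous set for $\lambda'/\mu'$. In the lattice of $(N+1)$-tuples of ideals, the four functions theorem gives $|A||B|\leq|A\vee B||A\wedge B|$. The elements of $A\vee B$ lead from $\mu\cup\mu'$ to $\lambda\cup\lambda'$, and those of $A\wedge B$ lead from $\mu\cap\mu'$ to $\lambda\cap\lambda'$. The powers of $N$ on the two sides agree, and we let $N\to\infty$.
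\end{proof}

\subsection{Proof of Proposition \ref{PropExamples}}
In both families the vertices are the finite ideals of a poset. Write $\lambda-x$ for $\lambda\setminus\{x\}$. We claim that
\begin{equation}\label{Attractive}
\rho(\lambda,\lambda-x)\geq\rho(\Lambda,\Lambda-x)\quad\text{if }x\in\lambda\subseteq\Lambda\text{ and }x\text{ is maximal in }\Lambda.
\end{equation}
This implies monotonicity. Indeed, attach to each $x$ an independent Poisson process of unit intensity on $\R_{\geq0}^2$. At each of its points $(s,u)$, remove $x$ at time $s$ from the current state $\nu$, provided that $x$ is maximal in $\nu$ and $u\leq\rho(\nu,\nu-x)$. This realizes the chain (\ref{Rates}) for all initial states at once, and by (\ref{Attractive}) it preserves inclusions.

For $J(P)$, Lemma \ref{LemFishburn} gives $V(\lambda)V(\Lambda-x)\leq V(\Lambda)V(\lambda-x)$, which is (\ref{Attractive}).

For $\Gamma_\theta(G)$, the dimension of $(\lambda^{(1)},\ldots,\lambda^{(k)})$ on level $n$ is
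$n!\prod_ld_l^{|\lambda^{(l)}|}\dim_\theta\lambda^{(l)}/|\lambda^{(l)}|!$, where $\dim_\theta$ refers to the Young graph with the Jack multiplicities, see Ref.~\cite{Strahov}. So the rate at which a box is removed from $\lambda^{(l)}$ is the same as in the case $k=1$, $d_1=1$. Let $\theta>0$ and $\mu=\lambda-x$, and denote arm and leg lengths by $a$ and $l$. By Ref.~\cite{KOO}, $\dim_\theta\lambda=|\lambda|!/\prod_{\Box\in\lambda}(a+1+l\theta)$ and
\begin{equation}\label{JackMult}
\chi_\theta(\mu,\lambda)=\prod_{\Box\text{ above }x}\frac{(a+(l+2)\theta)(a+1+l\theta)}{(a+1+(l+1)\theta)(a+(l+1)\theta)},
\end{equation}
where in (\ref{JackMult}) the lengths are taken in $\mu$. Hence, again with the lengths taken in $\mu$,
$$
\rho(\lambda,\mu)=\prod_{\Box\text{ to the left of }x}\left(1+\frac1{a+1+l\theta}\right)\prod_{\Box\text{ above }x}\left(1+\frac\theta{a+(l+1)\theta}\right).
$$
When $\lambda$ is replaced by $\Lambda$, the boxes in these products stay the same, and their arms and legs can only grow. This gives (\ref{Attractive}). The case $\theta=0$ follows by passing to the limit. \qed

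\subsection{Proof of Theorem \ref{ThmCrit}}
For fixed $\mu$ and $|\lambda|=n\to\infty$ we have
$$
K(\mu,\lambda)=(1+o(1))\,n^{-|\mu|}\,V(\lambda/\mu)/V(\lambda).
$$
Lemma \ref{LemFishburn} with $\lambda'=\lambda$ therefore shows that every $\varphi_\omega$ satisfies (\ref{LogSuper}). By Theorem \ref{ThmRep}, these are all the extreme functions.

Conversely, let $\varphi$ satisfy (\ref{LogSuper}). By Lemma \ref{LemFishburn} so does $\Pi_{t,\varphi}(\mu)=e^{-t}t^{|\mu|}V(\mu)\varphi(\mu)$, and hence this measure is associated. By (\ref{L2Bound}), under $\Pi_{t,\varphi}$ the random element $T_{1/t}(\lambda,\cdot)$ converges in probability to a constant. According to Section \ref{SubsecUnique}, the measure $\mathbf{P}$ which represents $\varphi$ is then a point mass. \qed

\section{The lattice structure of the cone $\tO$}\label{SecOrder}
From now on $\Gamma=J(P)$.

\subsection{A simultaneous coupling}
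For probability measures on $J(P)$ we write $\Pi\preccurlyeq\Pi'$ if
$$
\Pi(\mu)\,\Pi'(\mu')\leq\Pi(\mu\cap\mu')\,\Pi'(\mu\cup\mu')\qquad\text{for all }\mu,\mu'.
$$
Let $x_1,x_2,\ldots$ be any enumeration of $P$, not necessarily compatible with the order, and set $Q_i=\{x_1,\ldots,x_{i-1}\}$. Let $U_1,U_2,\ldots$ be independent and uniform on $(0,1)$. To each $\Pi$ we assign a random set $Y_\Pi$ by the recursive rule
\begin{equation}\label{Sequential}
x_i\in Y_\Pi\quad\Longleftrightarrow\quad U_i<\Pi\left(x_i\in\lambda\ \big|\ \lambda\cap Q_i=Y_\Pi\cap Q_i\right).
\end{equation}
All the conditioning events which occur have positive probability, and $Y_\Pi$ has distribution $\Pi$.

\begin{lem}\label{LemCoupling}
If $\Pi\preccurlyeq\Pi'$, then $Y_\Pi\subseteq Y_{\Pi'}$.
\end{lem}
\begin{proof}
Suppose that $B=Y_\Pi\cap Q_i$ is contained in $B'=Y_{\Pi'}\cap Q_i$. Split the ideals with $\lambda\cap Q_i=B$ into the family $A_1$ of those which contain $x_i$ and the family $A_0$ of the others. Define $A_1'$ and $A_0'$ in the same way from $B'$. Then $A_1\wedge A_0'\subseteq A_0$ and $A_1\vee A_0'\subseteq A_1'$. The four functions theorem gives $\Pi(A_1)\Pi'(A_0')\leq\Pi(A_0)\Pi'(A_1')$. This says that the conditional probability in (\ref{Sequential}) for $\Pi$ does not exceed the one for $\Pi'$, and the lemma follows by induction on $i$.
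\end{proof}

For $\xi\in\tO$ we abbreviate $Y_{\Pi_\xi}$ to $Y_\xi$.

\subsection{The order}
For $\xi,\eta\in\tO$ write $\xi\leq\eta$ if, for each $t>0$, the mean of every bounded increasing function under $\Pi_{t\xi}$ does not exceed its mean under $\Pi_{t\eta}$. This is a partial order. It is a closed relation, it is preserved by positive scalars, and (\ref{ThinPoisson}) gives $q\xi\leq\xi$ for $q\leq1$.

\begin{lem}\label{LemOrder}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\xi\leq\eta$;
\item[(ii)] there are $t_j\to\infty$ and ideals $\lambda_j\subseteq\lambda_j'$ with $\lambda_j/t_j\to\xi$ and $\lambda_j'/t_j\to\eta$;
\item[(iii)] $\Pi_{t\xi}\preccurlyeq\Pi_{t\eta}$ for all $t>0$.
\end{enumerate}
If they hold, then $|\xi|\leq|\eta|$, with equality only for $\xi=\eta$.
\end{lem}
\begin{proof}
Assume (i), and set $t_j=j^2$. By Strassen's theorem \cite{Strassen}, there are random ideals $\lambda_j\subseteq\lambda_j'$ with distributions $\Pi_{t_j\xi}$ and $\Pi_{t_j\eta}$. By Lemma \ref{LemLLN}, almost every realization satisfies (ii).

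If $\lambda\subseteq\lambda'$, then (\ref{ViaV}) and two applications of Lemma \ref{LemFishburn} give $T_q(\lambda,\cdot)\preccurlyeq T_q(\lambda',\cdot)$ for $0<q<1$. Taking $q=t/t_j$ and passing to the limit, we see that (ii) implies (iii).

Finally, (iii) gives $Y_{t\xi}\subseteq Y_{t\eta}$, which implies (i). Since $\E|Y_\xi|=|\xi|$, it also implies the last statement.
\end{proof}

\begin{prop}\label{PropLattice}
Any two points $\xi,\eta\in\tO$ have a greatest lower bound $\xi\wedge\eta$ and a least upper bound $\xi\vee\eta$ in $\tO$, and
\begin{equation}\label{Modular}
|\xi\wedge\eta|+|\xi\vee\eta|=|\xi|+|\eta|.
\end{equation}
\end{prop}
\begin{proof}
Choose a countable dense subset $D_-$ of the set of common lower bounds of $\xi,\eta$, and a countable dense subset $D_+$ of the set of common upper bounds (at this stage the latter might be empty). Set $t_j=j^2$. By Lemmas \ref{LemLLN}, \ref{LemCoupling}, and \ref{LemOrder}, we can fix a realization of $(U_i)$ such that $Y_{t_j\zeta}/t_j\to\zeta$ for all $\zeta\in D_-\cup D_+\cup\{\xi,\eta\}$, and
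$$
Y_{t_j\zeta_-}\subseteq Y_{t_j\xi}\cap Y_{t_j\eta},\qquad Y_{t_j\xi}\cup Y_{t_j\eta}\subseteq Y_{t_j\zeta_+}\qquad\text{for all }j\text{ and all }\zeta_\pm\in D_\pm.
$$
Along a subsequence, $(Y_{t_j\xi}\cap Y_{t_j\eta})/t_j\to\alpha$ and $(Y_{t_j\xi}\cup Y_{t_j\eta})/t_j\to\beta$ for some $\alpha,\beta\in\tO$. Counting elements gives $|\alpha|+|\beta|=|\xi|+|\eta|$. By Lemma \ref{LemOrder}, $\alpha$ is a common lower bound, $\beta$ is a common upper bound, and $\zeta_-\leq\alpha$, $\beta\leq\zeta_+$ for all $\zeta_\pm\in D_\pm$. Since the order is closed, $\alpha=\xi\wedge\eta$ and $\beta=\xi\vee\eta$.
\end{proof}

The next lemma says that no coupling can produce a larger overlap than $\xi\wedge\eta$ does.

\begin{lem}\label{LemOverlap}
Let $R(t)$ be the supremum of $\E|\lambda\cap\lambda'|$ over all couplings $(\lambda,\lambda')$ of $\Pi_{t\xi}$ and $\Pi_{t\eta}$. Then $R(t)\leq t|\xi\wedge\eta|+o(t)$ as $t\to\infty$.
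\end{lem}
\begin{proof}
Otherwise there are $\varepsilon>0$, numbers $t_j\geq j^2$, and couplings $(\lambda_j,\lambda_j')$ with $\E|\lambda_j\cap\lambda_j'|\geq t_j(|\xi\wedge\eta|+\varepsilon)$. Realize them on one probability space. Almost surely $\lambda_j/t_j\to\xi$ and $\lambda_j'/t_j\to\eta$. By Lemma \ref{LemOrder}, every limit point of $(\lambda_j\cap\lambda_j')/t_j$ is then a common lower bound of $\xi$ and $\eta$. Hence $\limsup|\lambda_j\cap\lambda_j'|/t_j\leq|\xi\wedge\eta|$ almost surely. These random variables are bounded in $L^2$, so the same inequality holds for their expectations. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{ThmFreq}}\label{SecProofFreq}
\subsection{Mean profiles}
For $\xi\in\tO$ and $x\in P$ set $m_\xi(x)=\Pi_\xi(x\in\lambda)$. Denoting the norm of $\ell^1(P)$ by $\|\cdot\|$, we have $\|m_\xi\|=|\xi|$. If $\xi\leq\eta$, then $m_\xi\leq m_\eta$. The main step of the proof is that the lattice operations can be read off from these one-point marginals.

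\begin{prop}\label{PropProfiles}
For $\xi,\eta\in\tO$, as $t\to\infty$,
$$
\left\|m_{t(\xi\wedge\eta)}-\min(m_{t\xi},m_{t\eta})\right\|=o(t),\qquad
\left\|m_{t(\xi\vee\eta)}-\max(m_{t\xi},m_{t\eta})\right\|=o(t).
$$
\end{prop}
\begin{proof}
Fix $t$, and write $\alpha=\xi\wedge\eta$, $m=m_{t\xi}$, $m'=m_{t\eta}$. The function $e=\min(m,m')-m_{t\alpha}$ is nonnegative. We will construct a coupling whose overlap exceeds $t|\alpha|$ by a fixed fraction of $\|e\|$, and then apply Lemma \ref{LemOverlap}.

Let $c(x,y)$ be the covariance of the indicators $\one_{x\in\lambda}$ and $\one_{y\in\lambda}$ under $\Pi_{t\xi}$. By Lemma \ref{LemAssoc},
\begin{equation}\label{CovSum}
c(x,y)\geq0,\qquad\sum_{x,y\in P}c(x,y)=\Var|\lambda|=t|\xi|.
\end{equation}
Let $W\subset P$ be finite, and let $g$ be the conditional probability of $\{x\in\lambda\}$ given $\lambda\cap W$ under $\Pi_{t\xi}$. The event $B=\{g>m(x)\}$ depends only on $\lambda\cap W$. Therefore the function $|\lambda\cap W|-\one_B$ is increasing, and its covariance with $\one_{x\in\lambda}$ is nonnegative. Since $\E g=m(x)$, we obtain
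\begin{equation}\label{Pinning}
\E\,(m(x)-g)_+=\E\,(g-m(x))_+=\Cov(\one_{x\in\lambda},\one_B)\leq\sum_{y\in W}c(x,y).
\end{equation}
The same statements hold for $\Pi_{t\eta}$, with $c'$, $g'$, $m'$ in place of $c$, $g$, $m$.

Now fix $\varepsilon\in(0,1)$ and a finite set $Q\subset P$, listed in some order. Form a random subset $S\subseteq Q$ by keeping each element independently with probability $\varepsilon$. Enumerate $P$ so that the elements of $S$ come first, in the order of $Q$. Apply (\ref{Sequential}) to this enumeration, with variables $U_i$ independent of $S$. For each value of $S$ the sets $Y_{t\xi}$, $Y_{t\eta}$, $Y_{t\alpha}$ have the required distributions, and $Y_{t\alpha}\subseteq Y_{t\xi}\cap Y_{t\eta}$.

Let $x\in S$, and let $W$ be the set of elements of $S$ listed before $x$. The same variable $U_i$ decides whether $x\in Y_{t\xi}$ and whether $x\in Y_{t\eta}$. So, conditionally on $S$, the probability of both events is $\E\min(g,g')$, where $g$ is evaluated at $Y_{t\xi}$ and $g'$ at $Y_{t\eta}$. By (\ref{Pinning}),
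$$
\Prob\left(x\in(Y_{t\xi}\cap Y_{t\eta})\setminus Y_{t\alpha}\ \big|\ S\right)\geq e(x)-\sum_{y\in S\setminus\{x\}}\big(c(x,y)+c'(x,y)\big).
$$
Sum over $x\in S$ and average over $S$. One element of $Q$ lies in $S$ with probability $\varepsilon$, and two distinct elements with probability $\varepsilon^2$. Using (\ref{CovSum}) we find
$$
R(t)-t|\alpha|\geq\E\left|(Y_{t\xi}\cap Y_{t\eta})\setminus Y_{t\alpha}\right|\geq\varepsilon\sum_{x\in Q}e(x)-\varepsilon^2t\,(|\xi|+|\eta|).
$$
Let $Q$ exhaust $P$. Lemma \ref{LemOverlap} gives $\limsup_{t\to\infty}\|e\|/t\leq\varepsilon(|\xi|+|\eta|)$. Since $\varepsilon$ is arbitrary, the first statement follows.

The function $m_{t(\xi\vee\eta)}-\max(m,m')$ is also nonnegative, and by (\ref{Modular}) its sum equals $\|e\|$. This proves the second statement.
\end{proof}

It follows that the limit
\begin{equation}\label{DistCone}
\dist(\xi,\eta):=\lim_{t\to\infty}\frac1t\left\|m_{t\xi}-m_{t\eta}\right\|=|\xi|+|\eta|-2|\xi\wedge\eta|
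\end{equation}
exists for all $\xi,\eta\in\tO$. The first expression shows that $\dist$ satisfies the triangle inequality. The second one, together with $Y_{\xi\wedge\eta}\subseteq Y_\xi\cap Y_\eta$, gives
\begin{equation}\label{TVBound}
\Prob(Y_\xi\neq Y_\eta)\leq\E\,|Y_\xi\triangle Y_\eta|\leq\dist(\xi,\eta).
\end{equation}
So $\dist$ is a metric on $\tO$, and it dominates the total variation distance between $\Pi_\xi$ and $\Pi_\eta$.

\subsection{End of the proof}
Let $(\lambda_n)$ be the random path defined by $\omega\in\Omega$, and let $N$ be an independent Poisson variable with mean $n$. Then $\lambda_N$ has distribution $\Pi_{n\omega}$, and $|\lambda_N\triangle\lambda_n|=|N-n|$. Hence
\begin{equation}\label{DePoisson}
\left\|nF_n^\omega-m_{n\omega}\right\|\leq\E|N-n|\leq\sqrt n.
\end{equation}
Statement (b) follows from (\ref{DistCone}), (\ref{TVBound}), and (\ref{DePoisson}).

The function $\lambda\mapsto|\lambda\cap A|$ belongs to $\mathcal{L}$. By Lemma \ref{LemConc}, the probability that $|\lambda_N\cap A|$ differs from its mean by more than $\varepsilon n$ is exponentially small in $n$, and the same is true for $N$. Together with (\ref{DePoisson}) and the Borel--Cantelli lemma this gives (a).

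To prove (c), recall that the finite sets $P_n$ increase, that $F_n^\omega$ is supported by $P_n$, and that $F_n^\omega(x)\leq1/n$. Choose $n_0<n_1<\ldots$ with $n_j\geq j|P_{n_{j-1}}|$, and set
$$
A_j=\left\{x:F_{n_j}^\omega(x)>F_{n_j}^{\omega'}(x)\right\},\qquad A=\bigcup_{j\geq1}\left(A_j\setminus P_{n_{j-1}}\right).
$$
The sets $A\cap P_{n_j}$ and $A_j$ differ only inside $P_{n_{j-1}}$, which has mass at most $1/j$ for both $F_{n_j}^\omega$ and $F_{n_j}^{\omega'}$. Therefore $F_{n_j}^\omega(A)-F_{n_j}^{\omega'}(A)\to\frac12\dist(\omega,\omega')$. The upper limit cannot be larger, since $F_n^\omega(A)-F_n^{\omega'}(A)\leq\frac12\|F_n^\omega-F_n^{\omega'}\|$. \qed

\section{Proof of Theorem \ref{ThmConvex} and Corollary \ref{CorWidth}}\label{SecProofConvex}
We first embed $\tO$ into an $L^1$ space so that scalars and lattice operations are preserved. Convexity then follows from an elementary identity.

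\subsection{The functions $\sigma_\xi$}
Equip $Z=P\times(0,1)$ with the product $\mes$ of the counting measure and the Lebesgue measure. For $\xi\in\tO$ and $z\in Z$ set
$$
E(\xi)=\{(x,u)\in Z:u<m_\xi(x)\},\qquad\sigma_\xi(z)=\sup\{1/t:z\in E(t\xi)\},
$$
where $\sup\emptyset=0$. The function $t\mapsto m_{t\xi}(x)$ is continuous, increasing, and zero at $t=0$. Hence $\sigma_\xi$ is finite, and
$$
\{\sigma_\xi>1/t\}=E(t\xi),\qquad\mes E(t\xi)=t|\xi|.
$$
Also $\sigma_{c\xi}=c\sigma_\xi$, and $\xi\leq\eta$ implies $\sigma_\xi\leq\sigma_\eta$. Let $\mathcal{V}$ be the vector lattice of all functions on $Z$ of the form $f=\Phi(\sigma_{\xi_1},\ldots,\sigma_{\xi_k})$, where $k\geq1$ and $\Phi:\R_{\geq0}^k\to\R$ is continuous and positively homogeneous of degree one.

\begin{lem}\label{LemNorm}
For each $f\in\mathcal{V}$ the limit
$$
\mathcal{N}(f)=\lim_{t\to\infty}\frac1t\,\mes\{|f|>1/t\}
$$
exists. It is a seminorm, it is increasing in $|f|$, and $\mathcal{N}(|f|+|g|)=\mathcal{N}(f)+\mathcal{N}(g)$.
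\end{lem}
\begin{proof}
Fix $\xi_1,\ldots,\xi_k$. Let $\Lambda_t$ be the image of $t^{-1}\mes$ under the map $t(\sigma_{\xi_1},\ldots,\sigma_{\xi_k})$, restricted to $\R_{\geq0}^k\setminus\{0\}$. For a nonempty $I\subseteq\{1,\ldots,k\}$ and positive numbers $a_i$, repeated use of Proposition \ref{PropProfiles} gives
\begin{equation}\label{Orthants}
\Lambda_t\{y:y_i>a_i\text{ for }i\in I\}=\frac1t\Big\|\min_{i\in I}m_{t\xi_i/a_i}\Big\|\longrightarrow\Big|\bigwedge_{i\in I}\xi_i/a_i\Big|.
\end{equation}
Moreover, $\Lambda_t\{y_i>a\}=|\xi_i|/a$ for all $t$. So for each $a>0$ the restrictions of $\Lambda_t$ to $\{\max y_i\geq a\}$ are bounded and tight, and their limit points give no mass to the hyperplanes $y_i=b$, $b>0$. The sets in (\ref{Orthants}) are closed under intersections and generate the Borel $\sigma$-algebra, and $\{\max y_i>a\}$ is a finite union of them. Thus the limit point is unique. We conclude that $\Lambda_t$ converges to a measure $\Lambda$, weakly on each set $\{\max y_i\geq a\}$.

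Since $\Lambda_t(cB)=c^{-1}\Lambda_{t/c}(B)$, we have $\Lambda(cB)=c^{-1}\Lambda(B)$. In the coordinates $y=rv$, where $r=\sum y_i$ and $v$ lies in the unit simplex, this means that $\Lambda=r^{-2}dr\,\kappa(dv)$ for a finite measure $\kappa$. The set $\{|\Phi|\geq1\}$ is bounded away from the origin, and $\Lambda\{|\Phi|=1\}=0$. Therefore
$$
\frac1t\,\mes\{|f|>1/t\}=\Lambda_t\{|\Phi|>1\}\longrightarrow\Lambda\{|\Phi|>1\}=\int|\Phi|\,d\kappa.
$$
Any two elements of $\mathcal{V}$ can be written with the same $\xi_1,\ldots,\xi_k$. The last formula then shows that $\mathcal{N}$ is a seminorm with the stated additivity. Monotonicity is clear from the definition.
\end{proof}

\subsection{Proof of Theorem \ref{ThmConvex}}
Take the quotient of $\mathcal{V}$ by $\{\mathcal{N}=0\}$ and complete it. By Lemma \ref{LemNorm}, the result is a Banach lattice whose norm is additive on nonnegative elements. By Kakutani's theorem \cite{Kakutani}, such a Banach lattice is isometrically lattice isomorphic to $L^1(X)$ for some measure space $X$. Let $f_\xi\in L^1(X)$ be the image of $\sigma_\xi$, and set $\mathcal{C}=\{f_\xi:\xi\in\tO\}$. We have $f_\xi\geq0$, $f_{c\xi}=cf_\xi$, and $\int f_\xi=|\xi|$.

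The two sides of the inequality $\sigma_{\xi\wedge\eta}\leq\min(\sigma_\xi,\sigma_\eta)$ have the same seminorm, by Proposition \ref{PropProfiles}. So do the two sides of $\sigma_{\xi\vee\eta}\geq\max(\sigma_\xi,\sigma_\eta)$. Hence
$$
f_{\xi\wedge\eta}=\min(f_\xi,f_\eta),\qquad f_{\xi\vee\eta}=\max(f_\xi,f_\eta),
$$
and (\ref{DistCone}) gives $\|f_\xi-f_\eta\|_{L^1}=\dist(\xi,\eta)$.

To see that $\mathcal{C}$ is closed, we check that $(\tO,\dist)$ is complete. Suppose that $\eta_j\to\eta$ in the original topology of $\tO$. Every limit point of $\xi\wedge\eta_j$ is a common lower bound of $\xi$ and $\eta$. So $\limsup|\xi\wedge\eta_j|\leq|\xi\wedge\eta|$, that is,
\begin{equation}\label{LSC}
\dist(\xi,\eta)\leq\liminf_j\dist(\xi,\eta_j).
\end{equation}
A Cauchy sequence $(\xi_i)$ has bounded $|\xi_i|$, so it has a subsequence $(\eta_j)$ converging to some $\eta$ in the original topology. Inequality (\ref{LSC}) with $\xi=\xi_i$ gives $\dist(\xi_i,\eta)\to0$.

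It remains to show that $\mathcal{C}$ is closed under addition. For nonnegative numbers $f,g$ we have
\begin{equation}\label{SumFormula}
f+g=\sup_{s\in\mathbb{Q}\cap(0,1)}\max\left(f,\ g,\ \min\Big(\frac fs,\frac g{1-s}\Big)\right).
\end{equation}
Indeed, the minimum is at most $s\cdot\frac fs+(1-s)\cdot\frac g{1-s}$, and for $f,g>0$ it approaches this bound as $s\to f/(f+g)$. Apply (\ref{SumFormula}) pointwise to $f,g\in\mathcal{C}$. The suprema over finite sets of values of $s$ belong to $\mathcal{C}$, and they converge to $f+g$ in $L^1(X)$ by monotone convergence. Thus $f+g\in\mathcal{C}$.

By (\ref{TVBound}), line segments in $\mathcal{C}$ are also continuous paths in the original topology. This gives the last statement of the theorem. \qed

\subsection{Proof of Corollary \ref{CorWidth}}
Partition $P$ into chains $C_1,\ldots,C_k$. An ideal meets $C_i$ in an initial segment. Let $L$ and $L'$ be its lengths for independent ideals with distributions $\Pi_{t\xi}$ and $\Pi_{t\eta}$. By Lemma \ref{LemConc},
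$$
|\E L-\E L'|\leq\sum_{x\in C_i}|m_{t\xi}(x)-m_{t\eta}(x)|\leq\E|L-L'|\leq|\E L-\E L'|+\sqrt{t|\xi|}+\sqrt{t|\eta|}.
$$
Fix a free ultrafilter on $\N$, and send $\xi$ to the limit along it of the vector with coordinates $\frac1n\sum_{x\in C_i}m_{n\xi}(x)$, $1\leq i\leq k$. By (\ref{DistCone}), this is an isometric embedding of $\tO$ into $\R^k$ with the $\ell^1$ metric. Comparing Hausdorff dimensions, we see that the convex cone $\mathcal{C}$ spans a space of dimension $r\leq k$.

This space is a vector sublattice of $L^1(X)$, because $\max(f-g,0)=\max(f,g)-g$. So it has a basis of probability densities with disjoint supports. In this basis $\mathcal{C}$ is a closed convex cone in $\R_{\geq0}^r$ with nonempty interior, stable under coordinatewise maxima and minima.

For $i\neq j$ let $c_{ij}$ be the supremum of $p_i/p_j$ over the interior of $\mathcal{C}$, and let $I$ be the set of pairs with $c_{ij}<\infty$. The cone
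$$
\mathcal{C}'=\left\{p\in\R_{\geq0}^r:p_i\leq c_{ij}p_j\text{ for }(i,j)\in I\right\}
$$
contains $\mathcal{C}$. Let $p$ be an interior point of $\mathcal{C}'$, so that $1/c_{ji}<p_i/p_j<c_{ij}$ for $i\neq j$. Since $\mathcal{C}$ is a convex cone, for all $i,j$ there is a point $p^{ij}\in\mathcal{C}$ which agrees with $p$ in the coordinates $i$ and $j$. Then $p=\max_i\min_jp^{ij}\in\mathcal{C}$. As $\mathcal{C}$ is closed, $\mathcal{C}=\mathcal{C}'$.

Finally, the identity map from the compact space $(\Omega,\dist)$ to $\Omega$ with its original topology is continuous, and is therefore a homeomorphism. \qed

\section{Proof of Theorem \ref{ThmStandard}}\label{SecProofStandard}
\subsection{An upper bound for the intrinsic metric}
Choose a constant $B$ such that the inequality
\begin{equation}\label{IntrinsicBound}
r_n(\lambda,\lambda')\leq\frac Bn\,|\lambda\triangle\lambda'|,\qquad\lambda,\lambda'\in\Gamma_n,
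\end{equation}
holds for $n=m$. We prove it for all $n>m$ by induction. One can pass from $\lambda$ to $\lambda'$ inside $\Gamma_n$ in $\frac12|\lambda\triangle\lambda'|$ steps, each time exchanging a maximal element of $\lambda\setminus\lambda'$ for a minimal element of $\lambda'\setminus\lambda$. So we may assume that $\nu=\lambda\cap\lambda'$ has size $n-1$.

We couple one downward step from $\lambda$ and from $\lambda'$ as follows. With probability $1/n$ send both to $\nu$. Otherwise select a maximal element $z$ of $\nu$, each $z$ having total probability $\rho(\nu,\nu-z)/n$. Then send $\lambda$ to $\lambda-z$ with probability $\rho(\lambda,\lambda-z)/\rho(\nu,\nu-z)$, and to $\nu$ otherwise. This ratio is understood as $0$ if $z$ is not maximal in $\lambda$, and it is at most $1$ by (\ref{Attractive}). Treat $\lambda'$ in the same way, with the same $z$.

The marginals of this coupling are $\frac1n\rho(\lambda,\cdot)$ and $\frac1n\rho(\lambda',\cdot)$. When $z$ is selected, both resulting ideals contain $\nu-z$, so their symmetric difference has at most two elements. Thus $r_n(\lambda,\lambda')\leq\frac{n-1}n\cdot\frac{2B}{n-1}$, which is (\ref{IntrinsicBound}).

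\subsection{Construction of the nets}
Let $\omega\in\Omega$. By Dilworth's theorem, $P_n$ can be partitioned into $w_n$ chains $C_i$. By (\ref{CovSum}), $\sum_i\Var|\lambda\cap C_i|\leq n$ under $\Pi_{n\omega}$. For two independent ideals $\lambda,\lambda'$ with this distribution,
$$
\E\,|(\lambda\triangle\lambda')\cap P_n|=\sum_i\E\,\Big||\lambda\cap C_i|-|\lambda'\cap C_i|\Big|\leq\sqrt{2nw_n}.
$$
Replacing $\Pi_{n\omega}$ by $M_n^\omega$ as in (\ref{DePoisson}) adds at most $2\sqrt n$ to this bound.

For probability measures $p,p'$ on $\Gamma_n$ set $D(p,p')=\sum p(\mu)p'(\mu')r_n(\mu,\mu')$. By (\ref{IntrinsicBound}) and the assumption on $w_n$, we can fix $n\geq m$ such that $D(M_n^\omega,M_n^\omega)<\varepsilon$ for all $\omega\in\Omega$. Cover the compact set $\{M_n^\omega:\omega\in\Omega\}$ by finitely many open sets $O_1,\ldots,O_s$ such that $D<\varepsilon$ on each $O_i\times O_i$.

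For $\lambda\in\Gamma_N$, $N\geq n$, consider the probability measure $p_\lambda(\mu)=\dim\mu\cdot K(\mu,\lambda)$ on $\Gamma_n$. Using independent couplings in the definition of the intrinsic metric, we obtain $r_N(\lambda,\lambda')\leq D(p_\lambda,p_{\lambda'})$. By the definition of $\Omega$, for large $N$ every $p_\lambda$ lies in one of the sets $O_i$. Hence, for all large $N$, the level $\Gamma_N$ is covered by $s$ sets of diameter at most $\varepsilon$. \qed

\begin{thebibliography}{99}
\bibitem{AD} R. Ahlswede, D. E. Daykin, An inequality for the weights of two families of sets, their unions and intersections. Z. Wahrsch. Verw. Gebiete 43 (1978), 183--185.
\bibitem{Aires} M. Aires, Proof of the Kahn--Saks conjecture. arXiv:2609.30895.
\bibitem{BE} I. Bochkov, V. Evtushevsky, Ergodicity of the Martin boundary of the Young--Fibonacci graph. Funct. Anal. Appl. 60 (2026), 209--227.
\bibitem{BO} A. Borodin, G. Olshanski, The Young bouquet and its boundary. Mosc. Math. J. 13 (2013), 193--232.
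\bibitem{Br} G. Brightwell, Linear extensions of infinite posets. Discrete Math. 70 (1988), 113--136.
\bibitem{BL} G. Brightwell, M. Luczak, Order-invariant measures on fixed causal sets. Combin. Probab. Comput. 21 (2012), 330--357.
\bibitem{BG} A. Bufetov, V. Gorin, Stochastic monotonicity in Young graph and Thoma theorem. Int. Math. Res. Not. (2015); arXiv:1411.3307.
\bibitem{CP} S. H. Chan, I. Pak, Multivariate correlation inequalities for $P$-partitions. Pacific J. Math. 323 (2023), 223--252.
\bibitem{Fishburn} P. C. Fishburn, A correlational inequality for linear extensions of a poset. Order 1 (1984), 127--137.
\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn, J. Ginibre, Correlation inequalities on some partially ordered sets. Comm. Math. Phys. 22 (1971), 89--103.
\bibitem{dHR} L. de Haan, S. I. Resnick, Limit theory for multivariate sample extremes. Z. Wahrsch. Verw. Gebiete 40 (1977), 317--337.
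\bibitem{Harris} T. E. Harris, A correlation inequality for Markov processes in partially ordered state spaces. Ann. Probab. 5 (1977), 451--454.
\bibitem{Holley} R. Holley, Remarks on the FKG inequalities. Comm. Math. Phys. 36 (1974), 227--231.
\bibitem{HH} A. Hora, T. Hirai, Harmonic functions on the branching graph associated with the infinite wreath product of a compact group. Kyoto J. Math. 54 (2014), 775--817.
\bibitem{Kakutani} S. Kakutani, Concrete representation of abstract $(L)$-spaces and the mean ergodic theorem. Ann. of Math. 42 (1941), 523--537.
\bibitem{KOO} S. Kerov, A. Okounkov, G. Olshanski, The boundary of the Young graph with Jack edge multiplicities. Int. Math. Res. Not. (1998), no. 4, 173--199.
\bibitem{Kingman} J. F. C. Kingman, The representation of partition structures. J. London Math. Soc. 18 (1978), 374--380.
\bibitem{LP} T. Lam, P. Pylyavskyy, Cell transfer and monomial positivity. J. Algebraic Combin. 26 (2007), 209--224.
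\bibitem{Montanari} A. Montanari, Estimating random variables from random sparse observations. European Trans. Telecommun. 19 (2008), 385--403.
\bibitem{Newman} C. M. Newman, Normal fluctuations and the FKG inequalities. Comm. Math. Phys. 74 (1980), 119--128.
\bibitem{Strahov} E. Strahov, Multiple partition structures and harmonic functions on branching graphs. arXiv preprint, September 2022.
\bibitem{Strassen} V. Strassen, The existence of probability measures with given marginals. Ann. Math. Statist. 36 (1965), 423--439.
\bibitem{Tarrago} P. Tarrago, Zigzag diagrams and Martin boundary. Ann. Probab. 46 (2018), 2562--2620.
\bibitem{Thoma} E. Thoma, Die unzerlegbaren, positiv-definiten Klassenfunktionen der abz\"ahlbar unendlichen, symmetrischen Gruppe. Math. Z. 85 (1964), 40--61.
\bibitem{V13} A. M. Vershik, Smooth and non-smooth $AF$-algebras and problem on invariant measures. arXiv:1304.2193.
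\bibitem{V14} A. M. Vershik, The problem of describing central measures on the path spaces of graded graphs. Funct. Anal. Appl. 48 (2014); arXiv:1408.3291.
\bibitem{V21} A. M. Vershik, Groups generated by involutions, numberings of posets, and central measures. arXiv:2107.13022.
\bibitem{V22} A. M. Vershik, One-dimensional central measures on numberings of ordered sets. arXiv:2210.08543.
\bibitem{VK} A. M. Vershik, S. V. Kerov, Asymptotic theory of characters of the symmetric group. Funct. Anal. Appl. 15 (1981), 246--255.
\bibitem{VM} A. M. Vershik, A. V. Malyutin, Phase transition in the exit boundary problem for random walks on groups. Funct. Anal. Appl. 49 (2015), 86--96.
\bibitem{Zhang} S. Zhang, Recursive paintboxes and the Martin boundary of the Hoffman rooted-tree graph. arXiv:2609.30135.
\end{thebibliography}
\end{document}
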